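\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\diam}{\operatorname{diameter}}

\title{\textbf{Staged Self-Assembly on a Chessboard:}\\
A Short Proof that $O(1)$ Glues Build Every Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Demaine et al.\ showed that staged self-assembly can build arbitrary shapes
from a constant number of glues. We derive this result, with partial and with
full connectivity, from one lemma about a bin in which plugs attach to a single
core. Two glues, placed by a chessboard rule, build any shape along a spanning
tree. Two more stages, each adding one tile type, give full connectivity at
scale factor~$2$. For a shape with $n$ cells, this takes six glues,
$O(\log n)$ bins, and $O(n)$ stages at temperature~$1$; the original theorem
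needs eight glues, $O(n)$ bins, and a shape without holes. We also show that
the $O(\log n)$ bins and $O(\diam)$ stages originally claimed for unscaled
shapes cannot be achieved together, and we achieve each separately.
\end{abstract}

\section{Introduction}

In \emph{tile self-assembly} \cite{Winfree,RW}, square tiles drift in solution
and stick wherever the glues on their sides agree. Glues are expensive to
engineer, so one would like a small fixed supply of them to serve for every
target shape. In a single container this is impossible, because finitely many
glues allow only finitely many tile sets. The \emph{staged assembly model} of
Demaine, Demaine, Fekete, Ishaque, Rafalin, Schweller, and Souvaine
\cite{Staged} lets an operator build parts in separate \emph{bins} and mix
them over several \emph{stages}, so that the mixing schedule describes the
shape.

The main result of \cite{Staged} is that $O(1)$ glues then suffice for
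arbitrary shapes. It has two basic forms. The first
\cite[Theorem~5]{Staged} builds the shape at its true size but bonds the tiles
only along a spanning tree. The second \cite[Theorem~7]{Staged} doubles a
hole-free shape and achieves \emph{full connectivity}, meaning that all
adjacent tiles are bonded. Its proof cuts the shape into strips, equips the
strips with jigsaw tabs and pockets, and builds each strip column by column
under its own glue scheme.

\paragraph{Our results.}
We prove both forms with one lemma (Section~\ref{sec:core}) and one tree
construction (Section~\ref{sec:tree}). The main simplification is that full
connectivity needs no strips or jigsaw pieces (Section~\ref{sec:scale}). A
doubled shape consists of a tree and two classes of leftover cells, and one
tile type fills each class. The filling tile cannot join two copies of the
tree, because both copies would have to occupy the cell just south of it. This
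proves the second form in full, with fewer glues and bins, and for shapes with
holes as well.

The first form cannot be proved as printed. It asserts $2$ glues, $16$ tiles,
$O(\log n)$ bins, and $O(\diam)$ stages for every shape with $n$ cells, and a
counting argument rules out the last two bounds in combination
(Section~\ref{sec:limits}). We prove each of them separately with $2$ glues.
We use $30$ tile types and do not reach $16$; no construction that puts glue
only on tree edges does (Section~\ref{sec:limits}).

As a supplement, the same lemma gives both forms in $O(\log n)$ stages
(Section~\ref{sec:fast}), which covers \cite[Theorem~6]{Staged}.
Table~\ref{tab:summary} compares the bounds. We do not treat the results of
\cite{Staged} on squares, simulation, monotone shapes, or counters.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|c|c|c|c|c}
\textbf{Partial connectivity}&\textbf{Glues}&\textbf{Tiles}&\textbf{Bins}&\textbf{Stages}&\textbf{Scale}\\\hline
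Any shape, sequential (\S\ref{sec:tree})&2&30&$O(\log n)$&$n$&1\\
Any shape, by levels (\S\ref{sec:tree})&2&30&$n$&$\diam+1$&1\\
Any shape, balanced (\S\ref{sec:fast})&7&$O(1)$&$O(n/\log n)$&$O(\log n)$&1\\\hline
\multicolumn{6}{c}{}\\
\textbf{Full connectivity}&\textbf{Glues}&\textbf{Tiles}&\textbf{Bins}&\textbf{Stages}&\textbf{Scale}\\\hline
Hole-free shape \cite{Staged}&8&$O(1)$&$O(n)$&$O(n)$&2\\
Hole-free shape \cite{DFSS}&18&$O(1)$&$O(k)$&$O(\log^2 n)$&4\\
Any shape \cite{DFSS}&20&$O(1)$&$O(k)$&$O(\log^2 n)$&6\\
Any shape, sequential (\S\ref{sec:scale})&6&$O(1)$&$O(\log n)$&$O(n)$&2\\
Any shape, balanced (\S\ref{sec:fast})&11&$O(1)$&$O(n/\log n)$&$O(\log n)$&2\\\hline
\end{tabular}
\caption{Temperature-$1$ assemblies of a shape with $n$ cells and $k$ boundary
vertices. None of them is claimed to be planar in the sense of \cite{Staged}.}
\label{tab:summary}
\end{table}

\paragraph{Related Work}
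The recursion on a two-colored spanning tree, and the order that visits the
largest subtree first, come from \cite{Staged}; that order is also classical
in register allocation \cite{SU}. Our change to this construction is small but
necessary. In \cite{Staged}, a tree edge takes the color of its parent
endpoint. A tile with children on opposite sides, such as the center of a plus
sign, then bonds to itself and grows without bound. We use the color of the
south or west endpoint instead. Alternating glues by parity, and preventing
bonds by overlap, both appear elsewhere in \cite{Staged}.

The work closest to Section~\ref{sec:scale} is by Demaine, Fekete, Scheffer,
and Schmidt \cite{DFSS}. The plan of building a tree-shaped \emph{backbone}
and then flooding it with filler tiles is theirs, and it extends the filling of
squares in \cite{RW}. Their backbone follows the boundary of the shape, and
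they flood it at temperature~$2$ and scale~$3$. Their temperature-$1$ results
need scale $4$ or~$6$. Their bin bound can be much better than ours for shapes
with few vertices. Section~\ref{sec:fast} adapts their decomposition by tree
and path medians.

Ma\v{n}uch, Stacho, and Stoll \cite{MSS} build every doubled shape from $14$
tile types in the related step-wise model. Chalk et al.\ \cite{Chalk} obtain
nearly optimal stage bounds at temperature~$2$ when the scale factor is
unrestricted. The counting method of Section~\ref{sec:limits} is the one used
in \cite[Theorem~3]{Staged} and \cite{Chalk}.

\section{The Staged Assembly Model}

We use the model of \cite{Staged} at temperature~$1$.

\paragraph{Shapes and tiles.}
A \emph{shape} is a finite nonempty set of cells of $\mathbb Z^2$, considered
up to translation, whose adjacency graph is connected. Its diameter is the
diameter of that graph. Scaling by~$2$ replaces each cell $(x,y)$ by the four
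cells $(2x+i,2y+j)$ with $i,j\in\{0,1\}$. A \emph{tile} is an unrotatable unit
square with glues $\langle\text{north},\text{east},\text{south},\text{west}\rangle$.
Two abutting sides \emph{bond} if they carry the same glue, other than the null
glue. The null glue is not counted.

\paragraph{Supertiles.}
A \emph{supertile} is a placement of tiles on a shape that is connected by its
bonds. It is \emph{fully connected} if every two adjacent tiles bond. A glue is
\emph{exposed} if it is not null and faces an empty cell. A \emph{copy} of a
supertile is a translate of it. Two placed supertiles \emph{bond} if they are
disjoint and a side of one bonds to a side of the other.

\paragraph{Bins.}
A bin starts with a set of supertiles, in unlimited supply. It \emph{produces}
these and, recursively, the union of any two bonding copies of produced
supertiles. A produced supertile is \emph{terminal} if it cannot bond to a
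copy of any produced supertile, itself included. The bin \emph{yields} $Z$ if
its produced supertiles have bounded size and $Z$ is the only terminal one.

\paragraph{Staged assembly systems.}
A system has $r$ stages of $b$ bins each. Every bin starts with a chosen set of
single tiles and the terminal supertiles of chosen bins of the previous stage.
An output bin collects from chosen bins of stage~$r$. The system
\emph{assembles} $S$ if produced supertiles have bounded size in every bin and
the set of terminal shapes in the output bin is $\{S\}$. A terminal supertile
can be stored for later use, at the cost of one bin per stage.

\section{Assembly Around a Core}
\label{sec:core}

Every mixing step in this paper has the following form.

\begin{lemma}\label{lem:core}
Let a supertile $Z$ be partitioned into a supertile $X$, the \emph{core}, and
supertiles $Y_1,\dots,Y_m$, the \emph{plugs}, each bonded to $X$. Suppose that
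\begin{enumerate}
\item[(i)] no two copies of $X$ bond, and no two copies of plugs bond;
\item[(ii)] a copy of a plug that bonds to $X$ is one of $Y_1,\dots,Y_m$, in
its position in $Z$;
\item[(iii)] no copy of a plug bonds to two disjoint copies of $X$.
\end{enumerate}
Then the bin that starts with $X,Y_1,\dots,Y_m$ yields $Z$.
\end{lemma}

\begin{proof}
A produced supertile consists of disjoint copies of the core and the plugs,
connected by bonds. By (i), each bond between copies joins a core to a plug,
and by (iii), no plug joins two cores. So by (ii), the supertile is either a
lone plug or $X$ together with some of the $Y_i$. A lone plug can bond to $X$,
and a missing $Y_i$ can always be added. Hence $Z$ is produced and nothing else
is terminal. Finally, $Z$ is terminal because nothing larger is produced.
\end{proof}

\section{Assembly of General Shapes}

\subsection{Chessboard Technique}
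\label{sec:tree}

\begin{theorem}\label{thm:tree}
Every shape $S$ with $n$ cells has a temperature-$1$ staged assembly with $2$
glues and at most $30$ tile types, using either
\begin{enumerate}
\item[(a)] $n$ stages and at most $1+3\log_2 n$ bins, or
\item[(b)] at most $\diam(S)+1$ stages and at most $n$ bins.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a rooted breadth-first spanning tree of $S$, and color each cell $(x,y)$
with $(x+y)\bmod 2$. Label each tree edge by the color of its south or west
endpoint. The tile $t_v$ of a cell $v$ carries these labels as glues on the
sides crossed by tree edges, and is null elsewhere. Adjacent cells differ in
color, so \emph{opposite sides of a tile never carry the same non-null glue}.
For $n>1$, a tile is determined by its color and a nonempty set of sides, which
gives at most $2\cdot15$ types.

Let $Z_v$ be the supertile on the subtree of $v$. Its only exposed glue, if
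any, is on the edge to the parent of $v$. Apply Lemma~\ref{lem:core} with core
$t_v$ and plugs $Z_u$ for the children $u$ of $v$. Each plug exposes one glue,
which can meet only one side of $t_v$; this gives (ii) and (iii). A bond
between two cores, or between two plugs, would need equal glues on opposite
sides of $t_v$; this gives (i). So one stage builds $Z_v$ from the children's
supertiles.

For (b), treat one level of the tree per stage, deepest first.

For (a), build the children's supertiles one after another, largest first,
storing the finished ones, and then build $Z_v$. A subtree with $m$ cells takes
$m$ stages. By induction it needs at most $1+3\log_2 m$ bins: nothing is stored
while the first child is built, and each later child has at most $m/2$ cells
and at most three stored siblings.
\end{proof}

The tiles may also carry extra glues on sides not crossed by the tree. Call
these glues \emph{idle} if they differ from the tree glues and none of them
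occurs in two opposite directions anywhere in the tile set. Idle glues never
bond, so they do not affect the construction.

\subsection{Full Connectivity at Scale Factor 2}
\label{sec:scale}

\begin{theorem}\label{thm:scale}
Every shape $S$ with $n$ cells, with or without holes, has a fully connected
temperature-$1$ staged assembly at scale factor~$2$, using $6$ glues, $O(1)$
tile types, $O(\log n)$ bins, and at most $3n+2$ stages.
\end{theorem}

\begin{proof}
While the adjacency graph of $S$ has a cycle, let $(x,y)$ be the rightmost of
the cycle's lowest cells. Its neighbors on the cycle are $(x-1,y)$ and
$(x,y+1)$. Delete the edge to $(x,y+1)$, and call the cell $(2x,2y+1)$ of the
doubled shape a \emph{link}. This process ends with a spanning tree of $S$.

In the doubled shape, call a cell a \emph{corner} if both its coordinates are
odd. The cells that are neither links nor corners form the \emph{backbone}
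(Figure~\ref{fig:ring}). Its adjacency graph is a tree: the cells with two even
coordinates are the vertices of the spanning tree, and each other backbone cell
either subdivides a tree edge or is a leaf. The east and west neighbors of a
link are corners, the west one because $(x-1,y)\in S$. All other neighbors of
links and corners in the doubled shape are backbone cells. Moreover,
\begin{equation}\tag{$*$}
\text{every link and every corner has a backbone cell immediately to its south.}
\end{equation}

Take four new glues $c,c',\ell,\ell'$. Assign to all corners and all links,
respectively, the tiles
\[
C=\langle c,\,c,\,c',\,c'\rangle,\qquad L=\langle \ell,\,c',\,\ell',\,c\rangle .
\]
These agree where they meet. Tile the backbone as in Theorem~\ref{thm:tree},
and let each backbone side that faces a corner or link copy the glue it faces.
Now every two adjacent tiles bond. On the backbone, $c$ and $\ell$ face only
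south or west, while $c'$ and $\ell'$ face only north or east. So the new glues
are idle, and Theorem~\ref{thm:tree}(a) builds the backbone, which has at most
$3n$ cells.

Add $L$ in one more stage, and then $C$ in another. We apply
Lemma~\ref{lem:core} to each stage, with the supertile built so far as the core
and the new tiles as plugs.
\begin{enumerate}
\item[(i)] Both cores expose unprimed glues only to the south or west, and
primed glues only to the north or east, so neither bonds to itself. Neither
does $L$ or $C$.
\item[(ii)] By the same rule on directions, the east and west sides of $L$
cannot bond to the backbone. So $L$ bonds through $\ell$ or $\ell'$, and these
face only links. Once the links are filled, every exposed glue faces a corner,
so $C$ bonds only at corners.
\item[(iii)] If the new tile bonded to two copies of the core, then by (ii) and
$(*)$ both copies would occupy the cell to its south.
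\end{enumerate}
Thus the first stage fills the links and the second fills the corners.
\end{proof}

\begin{figure}[ht]
\[
\begin{array}{cccccc}
\bullet&C&\bullet&C&\bullet&C\\
\bullet&\bullet&\bullet&\bullet&\bullet&\bullet\\
\bullet&C&&&\bullet&C\\
\bullet&\bullet&&&\bullet&\bullet\\
\bullet&C&\bullet&C&L&C\\
\bullet&\bullet&\bullet&\bullet&\bullet&\bullet
\end{array}
\]
\caption{A ring of eight cells after doubling: the backbone ($\bullet$), one
link, and eight corners.}
\label{fig:ring}
\end{figure}

\subsection{Logarithmically Many Stages}
\label{sec:fast}

With a few more glues, the tree can be built in a balanced order.

\begin{theorem}\label{thm:fast}
Every shape with $n$ cells has a temperature-$1$ staged assembly with $7$
glues, $O(1)$ tile types, $O(\log n)$ stages, and $O(n/\log n)$ bins. With $11$
glues, the same bounds hold with full connectivity at scale factor~$2$.
\end{theorem}

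\begin{proof}
Split a spanning tree recursively into connected pieces. We maintain that at
most three tree edges leave each piece $Q$, and that they carry distinct glues.
If at most two edges leave $Q$, choose $v\in Q$ so that each component of $Q-v$
has at most $|Q|/2$ cells. If three edges leave $Q$, choose the vertex $v$
common to the three paths between their endpoints in $Q$. Give the at most four
edges at $v$ within $Q$ distinct glues that are not on the edges leaving $Q$;
seven glues suffice. Recurse on the components of $Q-v$. At most three edges
leave each component in the first case, and at most two in the second. So the
invariant holds, and sizes halve at least every two levels.

Take the tile at $v$ as the core and the components as plugs. Among their
exposed sides, the only pairs that can bond are the two ends of an edge from
$v$ to a component. Hence (i)--(iii) hold, and each level takes one stage.

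Let equal supertiles on a level share a bin. A fixed tile set admits only
$2^{O(s)}$ supertiles with at most $s$ tiles, as each can be described by a
depth-first traversal. For $s=\varepsilon\log n$ with a small constant
$\varepsilon>0$, this is $O(\sqrt n)$. The pieces on a level are disjoint, so at
most $n/s$ of them are larger. Thus $O(n/\log n)$ bins suffice.

For full connectivity, build the backbone of Theorem~\ref{thm:scale} in this
way, with its four idle glues, and then add $L$ and $C$ as before.
\end{proof}

\section{Limits on Bins, Stages, and Tiles}
\label{sec:limits}

The two alternatives in Theorem~\ref{thm:tree} cannot be combined.

\begin{theorem}\label{thm:lower}
Fix $t$. There are arbitrarily large shapes, with $n$ cells and diameter
$O(\sqrt n)$, for which every temperature-$1$ staged assembly with at most $t$
tile types, $r$ stages, and $b$ bins has $rb^2=\Omega(n)$.
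\end{theorem}

\begin{proof}
In $\{0,\dots,2m-1\}^2$, take every cell that has an even coordinate, together
with any subset of the other $m^2$ cells. This gives $2^{m^2}$ distinct shapes,
each with $3m^2\le n\le4m^2$. Every cell is within $4m$ steps of the origin, so
the diameter is at most $8m$.

Up to renaming glues, a system is specified by $r$ and $b$, by $O(1)$ bits for
its tile types and glue strengths, by $trb$ bits for the tiles added to each
bin, and by $O(rb^2)$ bits for the mixing. So there are $2^{O(M)}$ systems with
$rb^2\le M$. Each assembles at most one shape, so covering all our shapes
requires $M=\Omega(m^2)$.
\end{proof}

With $O(\log n)$ bins, these shapes need $\Omega(n/\log^2 n)$ stages, far more
than their diameter. This refutes \cite[Theorem~5]{Staged} as printed. It also
shows that Theorem~\ref{thm:tree}(a) has the optimal worst-case number of
stages for $O(\log n)$ bins, up to a factor $O(\log^2 n)$.

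As for the constants, a tile that bonds to itself grows without bound in the
bin to which it is added. So the middle tile of a $1\times3$ line already needs
two glues. Next, suppose that glue is placed only on tree edges, as it is in
\cite[Theorem~5]{Staged} and in Theorem~\ref{thm:tree}. Take a shape whose
adjacency graph is a tree, in which all $15$ nonempty sets of neighbor
directions occur, and which has a long unbranched corridor along each axis.
Each set of directions needs its own tile type. The two straight sets need two
types each, because consecutive tiles in a corridor must differ. So at least
$17$ types are necessary.

\section{Future Directions}

We do not know whether a construction that leaves some glues unused can build
every unscaled shape with $2$ glues and $16$ tile types. There is also a gap
between Theorems~\ref{thm:tree}(a) and~\ref{thm:lower}: do $O(1)$ bins and
$O(n)$ stages suffice without scaling, or $O(\log n)$ bins and $o(n)$ stages?
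Finally, doubling is what supplies the backbone in Theorem~\ref{thm:scale}. Can
$O(1)$ glues build every shape with full connectivity at scale factor~$1$?

\end{document}
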